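\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}

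\begin{document}

\title{The G3 property beyond homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the properties G2 and G3 are equivalent on every smooth Fano hypersurface and, more generally, on Fano manifolds whose index is at least their codimension. We also prove that the diagonal of a rationally connected manifold, and of a simply connected projective manifold with nef anticanonical class, is G3. This extends results of Hironaka--Matsumura, Faltings and Halic.
\end{abstract}

\maketitle

\section*{Introduction}

Hironaka and Matsumura~\cite{HM} called a subvariety $Y\subset X$ G3 if every formal rational function along $Y$ is rational on $X$, and G2 if this holds up to a finite field extension. They proved that connected, positive-dimensional subvarieties of projective spaces are G3, and they determined the G3 subvarieties of abelian varieties. The G3 property is the one that yields connectedness and extension theorems. It is well understood on homogeneous varieties, thanks to Chow, Faltings, B\u adescu and others (cf.~\cite{Ch,Fa,Ba}).

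On an arbitrary variety, positivity of the normal bundle gives only G2. This was shown by Hartshorne~\cite{Ha1} for ample normal bundles and by Halic~\cite{H1} for partially ample ones. The latter article ends by proving that the diagonal of a manifold with non-pseudo-effective cotangent bundle is G2, and it points out that G3 is what the applications require.

To pass from G2 to G3 outside the homogeneous setting, one has needed additional information about $Y$. Speiser's criterion asks for a bound on the cohomological dimension of $X\sm Y$ (cf.~\cite{Ha2}). Halic's recent criterion~\cite{H2} asks that $Y$ move in a covering family with irreducible isotropy. Faltings' theorem~\cite{Fa} applies to irreducible subvarieties of $X\subset\PP^N$ whose dimension exceeds $\codim X$. None of these applies directly to an arbitrary curve with ample normal bundle in a hypersurface, or to the diagonal of a K3 surface. Our main result covers both.

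\begin{maintheorem}[cf.~\ref{thm:fano},~\ref{thm:diag}] We work over $\C$.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=5ex]
\item Let $X\subset\PP^N$ be a smooth Fano variety whose index is at least its codimension, for instance any smooth Fano hypersurface. Then every G2 subset of $X$ is G3. In particular, every connected local complete intersection $Y\subset X$ with $(\dim Y-1)$-ample normal bundle is G3.
\item Let $Z$ be a projective manifold which is rationally connected, or simply connected with $-K_Z$ nef. Then the diagonal is G3 in $Z\times Z$.
\end{enumerate}
\end{maintheorem}

In (i), no assumption is made on the dimension or the deformations of $Y$, and $X$ need not be general. Part (ii) includes all projective Calabi--Yau and irreducible symplectic manifolds.

The starting point is that the field of formal functions along a G2 subset defines a cover of $X$ whose ramification divisor has numerical dimension zero. For Fano varieties such covers are known, in connection with Manin's conjecture, as adjoint rigid $a$-covers. The idea of contracting their ramification by a minimal model program comes from that subject, notably from Sengupta~\cite{Se}. They have been excluded for Fano threefolds~\cite{BLRT} and for general hypersurfaces of low degree~\cite{HL}. Our new step is to show that, on a Fano manifold of index $\iota$, the ramification is contracted to codimension at least $\iota+2$. This leaves room for a complete subvariety of dimension $\iota+1$ in the \'etale locus, and the Fulton--Hansen theorem then forces the cover to be birational.

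The last section contains applications. It also gives an example showing that (i) fails for simply connected manifolds of Picard number one in general. We do not know whether (i) holds for all Fano manifolds of Picard number one, nor whether (ii) holds for all simply connected manifolds with non-pseudo-effective cotangent bundle.

\section{Background material}

\begin{notation}
Varieties are irreducible and defined over $\C$. Throughout, $X$ is a smooth projective variety of dimension $n$ and $Y\subset X$ is a connected closed subset of positive dimension. We write $Y_m$ for the $m$-th infinitesimal neighbourhood of $Y$, $\hat X_Y$ for the formal completion, and $K(\hat X_Y)$ for its field of formal rational functions. The subset $Y$ is \emph{G2} if $K(X)\subset K(\hat X_Y)$ is a finite extension, and \emph{G3} if the two fields are equal. The \emph{index} of a Fano manifold $X$ is the largest integer dividing $K_X$ in $\Pic(X)$. We abbreviate `local complete intersection' to lci.
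\end{notation}

\subsection{Formal functions}

\begin{theorem}[cf.~{\cite[2.1, 2.6, 3.9, 3.10]{H1}}]\label{thm:halic}\
\begin{enumerate}[label={\rm(\roman*)},leftmargin=5ex]
\item If $Y$ is lci with $(\dim Y-1)$-ample normal bundle, then $Y$ is G2, and $H^0(\hat X_Y,M)$ is finite dimensional for every line bundle $M$.
\item If $Z$ is a projective manifold whose cotangent bundle is not pseudo-effective, then its diagonal is G2 in $Z\times Z$. This applies to rationally connected manifolds.
\end{enumerate}
\end{theorem}

\begin{theorem}[Hartshorne, Gieseker; cf.~{\cite[\S4]{Gi}, \cite[Ch.~9]{Ba}}]\label{thm:HG}
Suppose $Y$ is G2, and let $\pi:X'\to X$ be the normalization of $X$ in $K(\hat X_Y)$. There is a closed subset $Y'\subset X'$ such that $\pi$ is \'etale along $Y'$ and induces an isomorphism $\hat X'_{Y'}\cong\hat X_Y$. Moreover, $Y'$ is G3 in $X'$.
\end{theorem}

\subsection{Connectedness and purity}

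\begin{theorem}\label{thm:FH}\
\begin{enumerate}[label={\rm(\roman*)},leftmargin=5ex]
\item {\rm(cf.~\cite{FH})} Let $T$ be a projective variety and $\varphi:T\to\PP^N\times\PP^N$ a morphism with $\dim\varphi(T)>N$. Then the pre-image of the diagonal is connected.
\item {\rm(cf.~\cite[Tag 0EA4]{St})} Let $g:W\to X$ be a dominant, generically finite morphism, with $W$ normal and $X$ smooth. The locus where $g$ is not \'etale is empty or of pure codimension one.
\end{enumerate}
\end{theorem}

\subsection{Minimal models}

An effective divisor $R$ on a projective manifold $V$ has \emph{numerical dimension zero} if, for every line bundle $A$, the numbers $h^0(V,A(kR))$, $k\geq0$, are bounded (cf.~\cite[Ch.~V]{Na}). The numerical dimension of a log canonical class is preserved by the minimal model program (MMP). A nef divisor of numerical dimension zero is numerically trivial. We follow~\cite{KM} for the terminology of the MMP.

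\begin{theorem}\label{thm:mmp}
Let $(V,\Theta)$ be a klt pair, with $V$ a projective manifold.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=5ex]
\item {\rm(cf.~\cite{Dr,Go})} If $K_V+\Theta$ has numerical dimension zero, there is a $(K_V+\Theta)$-MMP which terminates with a minimal model.
\item {\rm(cf.~\cite{BCHM})} If $V\to V_0$ is a birational morphism to a normal projective variety, there is a $(K_V+\Theta)$-MMP over $V_0$ which terminates with a relative minimal model.
\item {\rm(cf.~\cite{Ka})} The divisors contracted by these programs are uniruled.
\end{enumerate}
\end{theorem}

\section{Rigid ramification and the G3 property}

\subsection{The cover defined by a G2 subset}

\begin{definition}
Let $f:V\to X$ be a surjective, generically finite morphism from a projective manifold. Its \emph{ramification divisor} $R\sim K_V-f^*K_X$ is the zero divisor of the Jacobian. We say that $f$ is \emph{rigidly ramified} if $R$ has numerical dimension zero.
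\end{definition}

\begin{proposition}\label{prop:rigid}
Suppose $Y$ is G2 in $X$. Let $V\to X'$ be a resolution of the variety $X'$ of~\ref{thm:HG} which is an isomorphism over the smooth locus. Then $V\to X$ is rigidly ramified.
\end{proposition}

\begin{proof}
The variety $X'$ is smooth along $Y'$. Hence we may view $Y'$ as a G3 subset of $V$, disjoint from $R$. Let $A$ be a line bundle on $V$, and suppose that $S:=\bigcup_kH^0(V,A(kR))$ is infinite dimensional. Its elements are sections of $A$ in a neighbourhood of $Y'$.

Fix $y\in Y'$. Let $k_0\subset\C$ be a countable field over which $V,A,R,Y',y$ are defined, together with local coordinates and a trivialization of $A$ at $y$. The spaces $H^0(Y'_m,A)$ are finite dimensional. So we can choose inductively non-zero $s_1,s_2,\ldots\in S$, defined over $k_0$, such that $s_j$ vanishes on $Y'_{m_j}$, with $m_j>\ord_y(s_{j-1})$ for $j\geq2$. The orders $\ord_y(s_j)$ are strictly increasing, and $m_j\to\infty$.

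Take $c_1,c_2,\ldots\in\C$ algebraically independent over $k_0$. The series $\sigma:=\sum_jc_js_j$ defines a section of $A$ on $\hat V_{Y'}$. By the G3 property, $\sigma/s_1$ is a rational function on $V$, so it is defined over a finitely generated extension $k_1$ of $k_0$. Therefore the Taylor coefficients of $\sigma$ at $y$ belong to $k_1$. The leading form of $\sigma-\sum_{i<j}c_is_i$ at $y$ is $c_j$ times the leading form of $s_j$. By induction, all the $c_j$ belong to $k_1$, which is impossible.
\end{proof}

\subsection{Contracting the ramification}

\begin{notation}\label{not:theta}
Suppose $-K_X$ is semi-ample, and let $f:V\to X$ be surjective and generically finite, with $V$ a projective manifold. For $m\geq2$ sufficiently divisible, let $\Theta$ be $1/m$ times a general member of $|-mf^*K_X|$. Then $\Theta$ is nef and has no common component with $R$, the pair $(V,\Theta)$ is terminal, and
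\[
K_V+\Theta\sim_\Q R.
\]
For the $i$-th model $V_i$ of a $(K_V+\Theta)$-MMP, absolute or relative, we denote by $R_i,\Theta_i$ the push-forwards of $R,\Theta$. The contracted curves are $R_i$-negative, so only components of $R$ are contracted. Hence the pairs $(V_i,\Theta_i)$ remain terminal. In particular, the $V_i$ are $\Q$-factorial and smooth in codimension two (cf.~\cite[3.42, 3.43, 5.18]{KM}).
\end{notation}

\begin{lemma}[cf.~\cite{Se}]\label{lm:V0}
Suppose $-K_X$ is semi-ample and $f:V\to X$ is rigidly ramified.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=5ex]
\item The components of $R$ are uniruled.
\item There is a normal projective variety $V_0$, birational to $V$, such that the induced map $V_0\dashrightarrow X$ is \'etale at every point of codimension one.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_0$ be the minimal model given by~\ref{thm:mmp}(i). The push-forward of $R$ to $V_0$ is effective, nef, and of numerical dimension zero, so it vanishes. Thus all the components of $R$ are contracted, and (i) follows from~\ref{thm:mmp}(iii). The prime divisors of $V_0$ come from prime divisors of $V$ not contained in $R$, which proves (ii).
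\end{proof}

The next lemma is the key estimate. We count the zeros of a Hilbert polynomial, as in the Kobayashi--Ochiai theorem. The normal bundle of the contracted divisor contributes one extra zero, which is needed for hypersurfaces of index one.

\begin{lemma}\label{lm:fibre}
In the situation~\ref{not:theta}, suppose $-K_X=\iota H$, with $H$ an ample line bundle. Let $E\subset V$ be a prime divisor whose transform $E_i\subset V_i$ is contracted by the step $\psi:V_i\to V_{i+1}$. Let $\tilde E$ be a smooth projective model of $E$ which maps to both $E$ and $E_i$, and let $\tilde F$ be a connected component of a general fibre of $\tilde E\to\psi(E_i)$. If the pull-back $H_F$ of $H$ to $\tilde F$ is big, then $\dim\tilde F\geq\iota+1$.
\end{lemma}

\begin{proof}
The statement does not depend on the model $\tilde E$. So we take a common resolution $p:T\to V$, $q:T\to V_i$ on which the transform $\tilde E$ of $E$ is smooth. Let $E_i^\nu$ be the normalization of $E_i$ and $F\subset E_i^\nu$ the image of $\tilde F$. It is a normal projective variety of dimension $e:=\dim\tilde F\geq1$, and $\rho:\tilde F\to F$ is birational.

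Choose a Weil divisor on $V_i$ which is linearly equivalent to $-E_i$ and does not contain $E_i$ in its support. Let $G$ be its pull-back to $F$, as a $\Q$-Cartier divisor. Since $-E_i$ is $\psi$-ample, $G$ is ample. The singular locus of $V_i$ has codimension at least three, so it cuts on the general fibre $F$ a subset of codimension at least two. Outside this subset $G$ is an integral Cartier divisor. After blowing up $\tilde F$, we may assume that $\rho^*G$ has simple normal crossing support.

Let $\gamma\subset F$ be a general complete intersection curve of very ample divisors; if $e=1$, take $\gamma=F$. It lies in the open set where $F$ is smooth, $\rho$ is an isomorphism, and $G$ is Cartier. We regard it as a curve on $\tilde F$; such curves cover a dense subset. We claim:
\begin{align}
K_{\tilde F}\cdot\gamma&\leq(K_{V_i}+E_i)\cdot\gamma,\label{eq:1}\\
\lceil\rho^*G\rceil\cdot\gamma&=-E_i\cdot\gamma,\label{eq:2}\\
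\iota H_F\cdot\gamma&\leq\Theta_i\cdot\gamma.\label{eq:3}
\end{align}
The pull-back of $K_{V_i}+E_i$ to $E_i^\nu$ is the sum of $K_{E_i^\nu}$ and the different, which is effective. Restricting to the general fibre gives~\eqref{eq:1}. Equality~\eqref{eq:2} holds because $\gamma$ avoids the fractional part of $\rho^*G$. Finally, $q^*\Theta_i-p^*\Theta$ is $q$-exceptional, and it is effective by the negativity lemma~\cite[3.39]{KM}, because $\Theta$ is nef. Its support does not contain $\tilde E$, hence does not contain $\gamma$. Since $\Theta\sim_\Q\iota f^*H$, we obtain~\eqref{eq:3}.

Set $D_j:=K_{\tilde F}+\lceil\rho^*G\rceil+jH_F$. Adding the three relations yields
\[
D_j\cdot\gamma\leq(K_{V_i}+\Theta_i)\cdot\gamma<0,\qquad 0\leq j\leq\iota.
\]
Thus $H^0(\tilde F,D_j)=0$ for these values of $j$. For $j\geq0$, the $\Q$-divisor $\rho^*G+jH_F$ is nef and big, so the higher cohomology of $D_j$ vanishes by the Kawamata--Viehweg theorem. Hence the polynomial $j\mapsto\chi(\tilde F,D_j)$ has the $\iota+1$ zeros $0,1,\dots,\iota$. Its degree is exactly $e$, because $H_F$ is nef and big. Therefore $e\geq\iota+1$.
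\end{proof}

\begin{proposition}\label{prop:etale}
Let $X$ be a Fano manifold of index $\iota$ and $V\to X$ a rigidly ramified cover. There are a normal projective variety $W$, birational to $V$, on which the induced map $g:W\to X$ is a morphism, and a closed subvariety $S\subset W$ of dimension $\min\{\iota+1,n\}$, such that $g$ is \'etale at every point of $S$.
\end{proposition}

\begin{proof}
Let $V_0$ be as in~\ref{lm:V0}, and let $W$ be the normalization of the graph of $V_0\dashrightarrow X$, with projections
\[
h:W\to V_0,\qquad g:W\to X.
\]
Note that $g$ is finite on the fibres of $h$. By~\ref{thm:FH}(ii), the locus $R_W\subset W$ where $g$ is not \'etale is a divisor, possibly empty.

\smallskip\noindent\underline{\emph{Claim}}\quad $h(R_W)$ has codimension at least $\iota+2$ in $V_0$.

Replace $V$ by a resolution of $W$, and let $R,\Theta$ now refer to this model. By~\ref{lm:V0}(ii), $R$ is exceptional over $V_0$. Run a $(K_V+\Theta)$-MMP over $V_0$, as in~\ref{thm:mmp}(ii). On the final model, the push-forward of $R$ is effective, exceptional and nef over $V_0$. By the negativity lemma it vanishes. So each component of $R$ is contracted at some step.

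Let $E\subset V$ be the transform of a component of $R_W$. It is a component of $R$; let $\tilde F$ be associated with it as in~\ref{lm:fibre}. Since the program is relative, $\tilde F$ is mapped to a point of $V_0$. Since $\tilde E\to W$ is birational onto its image and $\tilde F$ is general, $\tilde F$ is mapped birationally onto a subvariety of a fibre of $h$. Hence $\tilde F\to X$ is generically finite onto its image, and $H_F$ is big. Lemma~\ref{lm:fibre} shows that the general fibre of $\tilde E\to V_0$ has dimension at least $\iota+1$. Thus the image of $E$ in $V_0$ has dimension at most $n-\iota-2$, as claimed.

\smallskip
Let $S_0\subset V_0$ be a general complete intersection of very ample divisors, of dimension $\min\{\iota+1,n\}$. It is irreducible, it avoids $h(R_W)$, and it meets the open set over which $h$ is an isomorphism. Its strict transform $S\subset W$ has the required properties.
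\end{proof}

\subsection{Fano varieties of small codimension}

We conclude with the argument by which Gaffney and Lazarsfeld~\cite{GL} produce ramification points.

\begin{theorem}\label{thm:fano}
Let $X\subset\PP^N$ be a smooth Fano variety of index $\iota$ and codimension $c\leq\iota$.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=5ex]
\item Every rigidly ramified cover of $X$ is birational.
\item Every G2 subset of $X$ is G3. In particular, every connected lci subscheme $Y\subset X$ with $(\dim Y-1)$-ample normal bundle is G3.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $g:W\to X$ and $S$ be as in~\ref{prop:etale}. If $\iota+1\geq n$, then $S=W$ and $g$ is \'etale. Since Fano manifolds are simply connected, $g$ has degree one.

Otherwise $\dim S=\iota+1$. The restriction of $g$ to $S$ is finite, so the image of
\[
(g,g):S\times W\longrightarrow\PP^N\times\PP^N
\]
has dimension $\iota+1+n>N$. By~\ref{thm:FH}(i), the fibre product $S\times_XW$ is connected. It contains the diagonal copy of $S$, which is closed because $S$ is complete, and open because $g$ is \'etale along $S$. Hence the two coincide as sets. For $s\in S$, the fibre $g^{-1}(g(s))$ therefore consists of the single point $s$, at which $g$ is \'etale. As $g$ is proper, it has degree one.

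(ii) By~\ref{prop:rigid} and (i), the extension $K(X)\subset K(\hat X_Y)$ has degree one. The last statement follows from~\ref{thm:halic}(i).
\end{proof}

\section{Formal functions along the diagonal}

In this section $Z$ is a projective manifold of positive dimension, $X:=Z\times Z$, and $\hat X$ is the completion of $X$ along the diagonal $\Delta$.

\subsection{A reformulation}

\begin{lemma}\label{lm:sections}
Suppose $Z$ is simply connected and $\Delta$ is G2. Then $\Delta$ is G3 if and only if
\begin{equation}\label{eq:K}
H^0(\hat X,L_1\boxtimes L_2)=H^0(Z,L_1)\otimes H^0(Z,L_2)\quad\text{for all }L_1,L_2\in\Pic(Z).
\end{equation}
\end{lemma}

\begin{proof}
Since $H^1(Z,\cO_Z)=0$, every line bundle on $X$ has the form $L_1\boxtimes L_2$.

Suppose $\Delta$ is G3. A formal section of a line bundle is then a rational section. It is regular along $\Delta$, by the faithful flatness of completion, so its polar divisor $D$ avoids $\Delta$. Write $\cO_X(D)=M_1\boxtimes M_2$. Both $M_i$ have non-zero sections, and $M_1\otimes M_2\cong\cO_X(D)|_\Delta$ is trivial. Hence both are trivial, and $D=0$.

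Conversely, assume~\eqref{eq:K} and let $\phi\in K(\hat X)$. By the G2 property, $\phi$ satisfies an equation $a_0\phi^d+\dots+a_d=0$, where the $a_i$ are global sections of a line bundle $M$ on $X$ and $a_0\neq0$. Then $a_0\phi$ is locally integral over the structure sheaf of $\hat X$, which is regular. Thus $a_0\phi\in H^0(\hat X,M)=H^0(X,M)$, so $\phi$ is rational.
\end{proof}

\subsection{Rationally connected manifolds}

As on homogeneous spaces, we use an infinitesimal group action. Here the group acts only on the sources of the rational curves in $Z$.

\begin{proposition}\label{prop:RC}
If $Z$ is rationally connected, then~\eqref{eq:K} holds and $\Delta$ is G3.
\end{proposition}

\begin{proof}
Recall that $Z$ is simply connected and that each of its points lies on a very free rational curve (cf.~\cite[IV.3]{Ko}). By~\ref{thm:halic}(ii) and~\ref{lm:sections}, it suffices to prove~\eqref{eq:K}. The deformations of a very free curve through $z$ cover a Zariski neighbourhood of $z$. Hence there is $k\geq0$ such that every $z\in Z$ lies on a very free curve $\gamma:\PP^1\to Z$ with $\deg\gamma^*L_1\leq k$.

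Let $s\in H^0(\hat X,L_1\boxtimes L_2)$ and $z\in Z$. Choose local coordinates $w$ and a trivialization of $L_2$ at $z$, on the second factor. At $(z,z)$ we have an expansion $s=\sum_\alpha u_\alpha w^\alpha$, where the $u_\alpha$ are formal germs at $z$ of sections of $L_1$, on the first factor. Let $U_z$ be their $\C$-linear span.

\smallskip\noindent\underline{\emph{Claim}}\quad Every non-zero $u\in U_z$ satisfies $\ord_z(u)\leq k$.

Take $\gamma$ very free, with $\gamma(0)=z$ and $d:=\deg\gamma^*L_1\leq k$. Since $H^1(\PP^1,\gamma^*T_Z(-2))=0$, the derivatives $\gamma'(0)$ of its deformations fixing $\gamma(0)$ fill an open subset of $T_{Z,z}$. So we may assume that the leading form of $u$ does not vanish on $\gamma'(0)$. Then $j:=\ord_z(u)$ is also the order of $\gamma^*u$ at $0$.

The graph $\Gamma\subset\PP^1\times Z$ of $\gamma$ has the ample normal bundle $\gamma^*T_Z$. By~\ref{thm:halic}(i), the space
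\[
Q:=H^0\big(\widehat{(\PP^1\times Z)}_\Gamma,\ \cO_{\PP^1}(d)\boxtimes L_2\big)
\]
is finite dimensional. It contains $(\gamma\times\mathrm{id})^*s$. The Lie algebra $\mathfrak{sl}_2$ acts on $\cO_{\PP^1}(d)\boxtimes L_2$ by first order differential operators in the first variable. These are continuous for the $\Gamma$-adic topology, so $Q$ is an $\mathfrak{sl}_2$-module. In the standard trivialization over $\mathbb A^1$, the operator $\xi=t^2\partial_t-d\cdot t$ is a nilpotent element of $\mathfrak{sl}_2$. Therefore $\xi^m$ annihilates $Q$, for some $m$. It follows that $\xi^m(\gamma^*u_\alpha)=0$ for all $\alpha$, so $\xi^m(\gamma^*u)=0$. But $\xi(t^i)=(i-d)t^{i+1}$, so $\xi$ raises by exactly one the order of any series of order greater than $d$. Thus $j\leq d$, which proves the claim.

\smallskip
Let $J^\infty L_1=\varprojlim J^mL_1$ be the sheaf of infinite jets of $L_1$, that is, of formal sections of $L_1\boxtimes\cO_Z$ along $\Delta$. The sheaf $\cD_Z$ of differential operators acts on it through the second variable, and the horizontal sections are the sections of $L_1$. Let $\cP$ be the left $\cD_Z$-module of differential operators from $L_2$ to $\cO_Z$. Applying them to $s$ in the second variable defines a $\cD_Z$-linear map
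\[
\cP\longrightarrow J^\infty L_1,\qquad P\longmapsto Ps.
\]
Denote its image by $\cV$. For each point $z$ in the domain of $P$, the value of $Ps$ at $z$ belongs to $U_z$. If $Ps$ maps to zero in $J^kL_1$, then all these values vanish by the claim, so $Ps=0$. Hence $\cV$ is isomorphic to the image of $\cP\to J^kL_1$, which is a coherent $\cO_Z$-module.

Consequently $\cV$ is a vector bundle with a flat connection. As $Z$ is projective and simply connected, $\cV$ has a basis of horizontal sections $s_1,\dots,s_r\in H^0(Z,L_1)$. The $\cO_Z$-linear map $L_2^\vee\subset\cP\to\cV\cong\cO_Z^r$ is given by sections $t_1,\dots,t_r\in H^0(Z,L_2)$. By construction, $s=\sum_is_i\boxtimes t_i$.
\end{proof}

\subsection{Manifolds with nef anticanonical class}

\begin{proposition}\label{prop:CY}
If $Z$ is simply connected and $K_Z$ is trivial, then $\Delta$ is G3 and~\eqref{eq:K} holds.
\end{proposition}

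\begin{proof}
By H\"oring--Peternell~\cite[Theorem 1.6]{HP}, the cotangent bundle of a simply connected projective manifold with trivial canonical class is not pseudo-effective. So $\Delta$ is G2, by~\ref{thm:halic}(ii). Let $\pi:X'\to X$ and $\Delta'\subset X'$ be given by~\ref{thm:HG}. We must show that $\deg\pi=1$.

The branch locus of $\pi$ is a divisor, by purity. Each of its components $B$ is the image of a component of the ramification divisor $R$ on a resolution of $X'$. By~\ref{prop:rigid} and~\ref{lm:V0}(i), $B$ is uniruled. The general member of a family of rational curves covering $B$ has non-constant projection to one of the factors. Since $Z$ is not uniruled, $B$ does not dominate that factor. Hence there is a reduced divisor $D\subset Z$ such that $\pi$ is \'etale over $Z^\circ\times Z^\circ$, where $Z^\circ:=Z\sm D$.

Set $\Pi:=\pi_1(Z^\circ)$ and take the base point of the cover on $\Delta'$. Then $\pi$ corresponds to a subgroup $\Lambda\subset\Pi\times\Pi$ of index $\deg\pi$. It contains the diagonal subgroup, because $\Delta$ lifts to $\Delta'$. Therefore
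\[
\Pi_0:=\{\mu\in\Pi\mid(\mu,1)\in\Lambda\}
\]
is a normal subgroup of $\Pi$.

Let $z$ be a smooth point of $D$. Since $\pi$ is \'etale along \emph{all} of $\Delta'$, there is a small ball $O\ni z$ such that $\pi$ has a section over $O\times O$ which extends the lift of the diagonal. Join the base point to $O$ by a path, and use it on both factors. We see that the corresponding meridian of $D$ at $z$ belongs to $\Pi_0$. Since $Z$ is simply connected, $\Pi$ is normally generated by such meridians. Thus $\Pi_0=\Pi$ and $\Lambda=\Pi\times\Pi$. The last assertion follows from~\ref{lm:sections}.
\end{proof}

\begin{theorem}\label{thm:diag}
Let $Z$ be a projective manifold which is rationally connected, or simply connected with $-K_Z$ nef. Then $\Delta$ is G3 in $Z\times Z$, and~\eqref{eq:K} holds.
\end{theorem}

\begin{proof}
The first case is~\ref{prop:RC}. In the second, Cao and H\"oring~\cite{CH} proved that $Z\cong Z_1\times Z_2$, with $Z_1$ rationally connected and $Z_2$ simply connected with trivial canonical class. By~\ref{prop:RC} and~\ref{prop:CY}, we may assume that both factors have positive dimension.

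Their cotangent bundles are not pseudo-effective, so $\Delta=\Delta_1\times\Delta_2$ is G2 (cf.~\cite[Corollary 3.1(iii)]{H1}). A line bundle on $Z\times Z$ has the form $M_1\boxtimes M_2$, with $M_i\in\Pic(Z_i\times Z_i)$. The subschemes $(\Delta_1)_m\times(\Delta_2)_m$ are cofinal among the thickenings of $\Delta$. By the K\"unneth formula,
\[
H^0(\hat X,M_1\boxtimes M_2)=\varprojlim_m\,H^0\big((\Delta_1)_m,M_1\big)\otimes H^0\big((\Delta_2)_m,M_2\big).
\]
The two inverse systems consist of finite dimensional spaces. Their limits are the finite dimensional spaces $H^0(Z_i\times Z_i,M_i)$, by~\ref{prop:RC} and~\ref{prop:CY}. So the right hand side is $H^0(X,M_1\boxtimes M_2)$. This proves~\eqref{eq:K}, and we conclude by~\ref{lm:sections}.
\end{proof}

Simple connectedness is necessary when $-K_Z$ is nef. In that case $\pi_1(Z)$ is virtually abelian (cf.~\cite{CH}). If it is non-trivial, there is a Galois \'etale cover $\tilde Z\to Z$ with finite group $G\neq1$. Then $(\tilde Z\times\tilde Z)/G\to Z\times Z$ is a non-trivial connected \'etale cover which splits over $\Delta$, so $\Delta$ is not G3.

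\section{Applications and examples}

\subsection{Extension and connectedness}

\begin{corollary}
Let $(X,Y)$ be one of the following pairs:
\begin{itemize}[leftmargin=5ex]
\item $X$ is a smooth Fano hypersurface of dimension at least three, and $Y$ is connected, lci, with $(\dim Y-1)$-ample normal bundle; for instance, $Y$ is any smooth curve with ample normal bundle;
\item $(X,Y)=(Z\times Z,\Delta)$, with $Z$ as in~\ref{thm:diag}.
\end{itemize}
Then the following statements hold:
\begin{enumerate}[label={\rm(\roman*)},leftmargin=5ex]
\item Every meromorphic function on a connected neighbourhood of $Y$, in the classical topology, extends to a rational function on $X$.
\item The pre-image of $Y$ under any surjective morphism from a projective variety onto $X$ is connected.
\item The cohomological dimension of $X\sm Y$ is at most $\dim X-2$.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases $Y$ is G3, and (i), (ii) hold for any G3 subset (cf.~\cite[Ch.~9, 10]{Ba}). Moreover, $Y$ meets every divisor: in the first case because $\Pic(X)\cong\mathbb Z$, in the second by the proof of~\ref{lm:sections}. So (iii) follows from Speiser's theorem (cf.~\cite[Ch.~V]{Ha2}).
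\end{proof}

\begin{corollary}
Let $X_1,X_2$ be smooth Fano hypersurfaces of dimension $n\geq3$, and $C_i\subset X_i$ smooth curves with ample normal bundle. Any isomorphism between the formal completions along $C_1$ and $C_2$ is induced by a birational map $X_1\dashrightarrow X_2$. If $X_1$ has degree $n+1$, this map is an isomorphism.
\end{corollary}

\begin{proof}
By~\ref{thm:fano}, the formal isomorphism identifies $K(X_1)$ with $K(X_2)$. Smooth hypersurfaces of degree $n+1$ in $\PP^{n+1}$ are birationally superrigid (cf.~\cite{dF}), which gives the last statement.
\end{proof}

For example, projective space is a Fano hypersurface. Hence, if a smooth Fano hypersurface contains a curve whose formal neighbourhood is isomorphic to that of a line in $\PP^n$, then it is rational.

\begin{remark}
For a Fano manifold $X$, polarized by $-K_X$, an adjoint rigid $a$-cover is a generically finite cover $V\to X$ of degree at least two whose ramification divisor has Iitaka dimension zero. The boundary $\Theta$ of~\ref{not:theta} is big, so $(V,\Theta)$ has a good minimal model~\cite{BCHM}, and such a cover is rigidly ramified. Thus~\ref{thm:fano}(i) shows that no smooth Fano hypersurface has an adjoint rigid $a$-cover. The same holds for every smooth complete intersection of degrees $d_1,\dots,d_c$ in $\PP^N$ with $\sum d_i\leq N+1-c$.
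\end{remark}

\subsection{Curves which are far from being G3}

Hartshorne's examples of G2 curves which are not G3 come from quotient singularities (cf.~\cite[p.~199]{Ha2}). The next example shows that the phenomenon persists, with unbounded degree, on a simply connected manifold of Picard number one.

\begin{example}
Let $X$ be the variety of lines on a very general cubic fourfold. It is a simply connected fourfold with trivial canonical class and Picard number one (cf.~\cite{BD}). Voisin~\cite{Vo} constructed a rational self-map $\varphi$ of $X$ of degree $16$.

Fix $k\geq1$, and let $U\subset X$ be the domain of definition of $\varphi^k$. Its complement has codimension at least two. The Jacobian of $\varphi^k$ is a non-zero section of the trivial line bundle on $U$, so $\varphi^k$ is \'etale on $U$. The pairs of distinct points of $U$ with the same image form a $4$-dimensional family. Containing a given pair imposes six conditions on a complete intersection of three very ample divisors. Hence a general such curve $C'$ lies in $U$ and is embedded by $\varphi^k$.

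Its image $C$ is a smooth curve, and $\varphi^k$ induces an isomorphism $\hat X_{C'}\cong\hat X_C$. In particular, $C$ has ample normal bundle. The complete intersection $C'$ is G3 (cf.~\cite{Ha2}). Therefore
\[
[K(\hat X_C):K(X)]=16^k.
\]
On the other hand, the diagonal of this same variety $X$ is G3, by~\ref{thm:diag}.
\end{example}

\end{document}
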